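\documentclass[12pt,reqno]{amsart}
\usepackage{fullpage,amsmath,amssymb,hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\e}{\varepsilon}
\newcommand{\eqdef}{\stackrel{\mathrm{def}}{=}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\renewcommand{\phi}{\varphi}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{Optimal Krivine schemes come from a contraction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A short proof is given of the theorem of Naor and Regev that Krivine schemes are optimal. For each $k\in\N$ it produces a $k$-dimensional oblivious Krivine scheme of quality $(1+12/k)K_G$, where $K_G$ is the real Grothendieck constant. Each preprocessed vector is obtained as the fixed point of a contraction of the unit sphere of $\ell_2$. The argument uses no power series, complex analysis or tensor powers.
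\end{abstract}

\maketitle

\section{Introduction}

The real Grothendieck constant $K_G$ is the least $K\in(0,\infty)$ for which the inequality
\begin{equation}\label{eq:gro}
\sum_{i=1}^m\sum_{j=1}^n a_{ij}\langle x_i,y_j\rangle\le K\max_{\e\in\{-1,1\}^m,\ \delta\in\{-1,1\}^n}\ \sum_{i=1}^m\sum_{j=1}^n a_{ij}\e_i\delta_j
\end{equation}
holds for all $m,n\in\N$, all real $m\times n$ matrices $(a_{ij})$ and all $x_1,\ldots,x_m,y_1,\ldots,y_n\in\Sph^{m+n-1}$. Grothendieck~\cite{Gro53} proved that such a $K$ exists. See~\cite{Pis12} for a survey and~\cite{SLX26,HJM26} for recent numerical bounds.

The following terminology is from~\cite{NR14}. Equip $\Sigma_k\eqdef\{-1,1\}^{\R^k}\times\{-1,1\}^{\R^k}$ with the product topology. A Borel probability measure $\mu$ on $\Sigma_k$ is a $k$-dimensional \emph{Krivine scheme} of quality $K$ if any $x_1,\ldots,x_m,y_1,\ldots,y_n\in\Sph^{m+n-1}$ can be replaced by vectors $x_1',\ldots,x_m',y_1',\ldots,y_n'\in\Sph^{m+n-1}$ that satisfy, for all $i$ and $j$,
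\begin{equation}\label{eq:scheme}
\E_G\left[\int_{\Sigma_k}f(Gx_i')g(Gy_j')\,d\mu(f,g)\right]=\frac1K\langle x_i,y_j\rangle .
\end{equation}
Here $G$ is a $k\times(m+n)$ matrix of independent standard Gaussians, and the inner integral is required to be a measurable function of $G$. Averaging over the random signs $\e_i=f(Gx_i')$ and $\delta_j=g(Gy_j')$ turns~\eqref{eq:scheme} into~\eqref{eq:gro}, so no scheme has quality below $K_G$.

Let $\Sph^\infty$ be the unit sphere of the real Hilbert space $\ell_2$. The scheme is \emph{oblivious} if one pair of maps $S,T:\Sph^\infty\to\Sph^\infty$ preprocesses every configuration: one can always take $x_i'=S(x_i)$ and $y_j'=T(y_j)$, after embedding the span of these vectors isometrically in $\R^{m+n}$. The purpose of this note is to give a simple proof of the main theorem of~\cite{NR14}, which is stated there with an unspecified universal constant in place of $12$.

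\begin{theorem}[Naor--Regev]\label{thm:main}
In every dimension $k\in\N$ there is an oblivious Krivine scheme of quality $(1+12/k)K_G$.
\end{theorem}

The standard way to find $S$ and $T$ goes back to Krivine~\cite{Kri77}; see also~\cite{BMMN13}. One expands the left hand side of~\eqref{eq:scheme} in powers of $\langle x_i',y_j'\rangle$, inverts the series, bounds the coefficients of the inverse, and realizes the inverse as an inner product by means of tensor powers. In~\cite{NR14} this is done using an explicit formula for the coefficients, Stirling's formula, Rouch\'e's theorem and Cauchy's estimates.

Two recent papers simplify parts of this theory. Saha et al.~\cite{SLX26} show that to control the inverse series it suffices to compare the linear coefficient of the original series with the absolute sum of its other coefficients. This can replace the estimates on the inverse in~\cite{NR14}, though the expansion, its inversion and the tensor powers remain. Heilman, Jones and Malavolta~\cite[Section~2]{HJM26} give a short proof, based on Hermite expansions and the minimax theorem, that the difference of the same two quantities can be made arbitrarily close to $1/K_G$. That is a qualitative form of optimality: it states no rate in $k$, and it does not construct vectors satisfying~\eqref{eq:scheme}.

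The proof below solves for the vectors directly. Rounding two unit vectors $u,v$ will produce a correlation proportional to $\alpha\langle u,v\rangle+\langle R(u),R(v)\rangle$, where $\alpha>0$ and $R$ is a Hilbert space valued error term. To cancel the error, we ask each vector to contain a copy of its own error, with opposite signs on the two sides:
\[
\sqrt\alpha\,u=\big(\sqrt c\,x,\ R(u)\big),\qquad \sqrt\alpha\,v=\big(\sqrt c\,y,\ -R(v)\big).
\]
Then $\alpha\langle u,v\rangle+\langle R(u),R(v)\rangle=c\langle x,y\rangle$. Since $R$ has a small Lipschitz constant, Banach's fixed point theorem solves both equations.

Several ingredients are borrowed. The measure is that of~\cite{NR14}, smoothed so that a single argument covers all $k$. Splitting off the linear part of a function of a Gaussian is the method of Rietz~\cite{Rie74}; see also~\cite{AN06}. The opposite signs are Krivine's device~\cite{Kri77}, and recursive cancellation of an error term underlies Blei's proof of Grothendieck's inequality; see~\cite{Ble14}. What appears to be new is the construction of the preprocessing maps by a contraction of the sphere.

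\section{Proof of Theorem~\ref{thm:main}}

Fix $k\in\N$, and define a map $\phi$ from $\R^k$ to its unit ball by
\[
\phi(p)\eqdef\frac{p}{\sqrt{\|p\|_2^2+6}} .
\]
For every $L\ge K_G$ there is a Borel probability measure $\mu_L$ on $\Sigma_k$ such that
\begin{equation}\label{eq:dual}
\forall\,p,q\in\R^k,\qquad \int_{\Sigma_k}f(p)g(q)\,d\mu_L(f,g)=\frac1L\langle\phi(p),\phi(q)\rangle .
\end{equation}
This is the usual dual form of~\eqref{eq:gro} (compare~\cite[Thm.~3.4]{Pis12}), and we recall its proof. By convexity, \eqref{eq:gro} extends to vectors of norm at most $1$. Hence, for finite $F\subseteq\R^k$, no linear functional separates the matrix $(\langle\phi(p),\phi(q)\rangle/L)_{p,q\in F}$ from the convex hull of the sign matrices $(\e_p\delta_q)_{p,q\in F}$. It therefore lies in this hull, so any finitely many of the equations~\eqref{eq:dual} are satisfied by a finitely supported probability measure. Each equation defines a closed subset of the weak$^*$ compact set of Radon probability measures on $\Sigma_k$, so all of them have a common solution.

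Let $\gamma_1,\gamma_2,\ldots$ be independent standard Gaussian vectors in $\R^k$. Let $\HH$ be the separable Hilbert space of square integrable $\R^k$-valued functions of this sequence, with $\langle X,Y\rangle_\HH=\E\langle X,Y\rangle$. For $z\in\ell_2$ put $Gz\eqdef\sum_i z_i\gamma_i\in\HH$; on $\R^{m+n}\subseteq\ell_2$ this is the random matrix in~\eqref{eq:scheme}. We have $\langle Gz,Gz'\rangle_\HH=k\langle z,z'\rangle$, the law of $(Gz,Gz')$ depends only on the Gram matrix of $z,z'$, and $Gz,Gz'$ are independent when $z\perp z'$. Write $Z\eqdef\|\gamma_1\|_2^2$ and
\[
\lambda\eqdef\frac1k\,\E\left[\frac{Z}{\sqrt{Z+6}}\right],\qquad \alpha\eqdef k\lambda^2,\qquad \beta\eqdef\E\left[\frac{Z}{Z+6}\right].
\]
Define $U,R:\Sph^\infty\to\HH$ by
\[
U(u)\eqdef\phi(Gu)\qquad\text{and}\qquad R(u)\eqdef U(u)-\lambda Gu ,
\]
and note that $\|U(u)\|_\HH^2=\beta$. For $u\in\Sph^\infty$ and $z\in\ell_2$, the vector $Gz-\langle u,z\rangle Gu$ is centered and independent of $Gu$. Therefore
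\[
\langle U(u),Gz\rangle_\HH=\langle u,z\rangle\langle U(u),Gu\rangle_\HH=k\lambda\langle u,z\rangle=\langle\lambda Gu,Gz\rangle_\HH .
\]
In other words $R(u)$ is orthogonal in $\HH$ to every $Gz$, and consequently
\begin{equation}\label{eq:split}
\forall\,u,v\in\Sph^\infty,\qquad \langle U(u),U(v)\rangle_\HH=\alpha\langle u,v\rangle+\langle R(u),R(v)\rangle_\HH .
\end{equation}

\begin{lemma}\label{lem:bounds}
For all $u,v\in\Sph^\infty$,
\[
\alpha\ge\frac{k}{k+8},\qquad \beta\le\frac{k}{k+6},\qquad \|U(u)-U(v)\|_\HH^2\le\frac{k}{k+4}\|u-v\|_2^2 .
\]
\end{lemma}

We first derive the theorem from these three bounds.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:bounds},
\begin{equation}\label{eq:c}
c\eqdef 2\alpha-\beta\ge\frac{k(k+4)}{(k+6)(k+8)}\ge\frac{k}{k+12}.
\end{equation}
By~\eqref{eq:split} and Lemma~\ref{lem:bounds}, all $u,v\in\Sph^\infty$ satisfy $\|R(u)\|_\HH^2=\beta-\alpha$ and
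\begin{equation}\label{eq:contraction}
\frac1\alpha\|R(u)-R(v)\|_\HH^2=\frac1\alpha\|U(u)-U(v)\|_\HH^2-\|u-v\|_2^2\le\frac{4}{k+4}\|u-v\|_2^2 .
\end{equation}

Fix a linear isometry $J:\ell_2\oplus\HH\to\ell_2$. For $x\in\Sph^\infty$ consider the two maps
\[
\Phi_x^{\pm}(u)\eqdef\frac{1}{\sqrt\alpha}\,J\big(\sqrt c\,x,\ \pm R(u)\big),\qquad u\in\Sph^\infty .
\]
They send the complete metric space $\Sph^\infty$ into itself, because $c+(\beta-\alpha)=\alpha$, and they are strict contractions by~\eqref{eq:contraction}. Let $S(x)$ be the unique fixed point of $\Phi_x^+$, and let $T(x)$ be that of $\Phi_x^-$. Taking the inner product of the equations $S(x)=\Phi_x^+(S(x))$ and $T(y)=\Phi_y^-(T(y))$ gives
\[
\alpha\langle S(x),T(y)\rangle=c\langle x,y\rangle-\langle R(S(x)),R(T(y))\rangle_\HH .
\]
By~\eqref{eq:split}, this says that $\langle U(S(x)),U(T(y))\rangle_\HH=c\langle x,y\rangle$ for all $x,y\in\Sph^\infty$.

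Now take $L=c(1+12/k)K_G$, which is at least $K_G$ by~\eqref{eq:c}. Then~\eqref{eq:dual} yields
\[
\E\left[\int_{\Sigma_k}f(GS(x))\,g(GT(y))\,d\mu_L(f,g)\right]=\frac{\langle U(S(x)),U(T(y))\rangle_\HH}{L}=\frac{\langle x,y\rangle}{(1+12/k)K_G}.
\]
By~\eqref{eq:dual} the inner integral is a bounded continuous function of the pair $(GS(x),GT(y))$. The law of this pair is unchanged when the vectors $S(x_i),T(y_j)$ are moved into $\R^{m+n}$ by a linear isometry of their span. Thus $\mu_L$ is an oblivious Krivine scheme of the stated quality.
\end{proof}

Only the lemma is left to verify.

\begin{proof}[Proof of Lemma~\ref{lem:bounds}]
The chi-squared variable $Z$ satisfies $\E Z=k$, $\E Z^2=k(k+2)$ and $\E e^{-sZ}=(1+2s)^{-k/2}$ for $s\ge0$. Jensen's inequality for the concave function $t/(t+6)$ gives $\beta\le k/(k+6)$. Jensen's inequality for the convex function $(t+6)^{-1/2}$, under the probability measure with density $Z/k$, gives $\lambda\ge(\E Z^2/k+6)^{-1/2}=(k+8)^{-1/2}$. This is the bound on $\alpha$. Also, since $e^{2s}\ge1+2s$,
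\begin{equation}\label{eq:inverse}
\E\left[\frac1{Z+6}\right]=\int_0^\infty\frac{e^{-6s}\,ds}{(1+2s)^{k/2}}\le\int_0^\infty\frac{ds}{(1+2s)^{3+k/2}}=\frac1{k+4}.
\end{equation}

For the last bound we use the familiar identity, valid for nonzero $P,Q\in\R^{k+1}$,
\[
\|P-Q\|_2^2=\big(\|P\|_2-\|Q\|_2\big)^2+\|P\|_2\|Q\|_2\left\|\frac{P}{\|P\|_2}-\frac{Q}{\|Q\|_2}\right\|_2^2 .
\]
If $P=(p,\sqrt6)$ and $Q=(q,\sqrt6)$, then $\phi(p)$ and $\phi(q)$ consist of the first $k$ coordinates of $P/\|P\|_2$ and $Q/\|Q\|_2$. Hence
\[
\|\phi(p)-\phi(q)\|_2^2\le\frac{\|p-q\|_2^2}{\|P\|_2\|Q\|_2}\le\frac12\left(\frac{\|p-q\|_2^2}{\|p\|_2^2+6}+\frac{\|p-q\|_2^2}{\|q\|_2^2+6}\right).
\]
Substitute $p=Gu$ and $q=Gv$. By symmetry the last two fractions have the same expectation. Write $u-v=tu+z$ with $t\in\R$ and $z\perp u$. As $Gz$ is centered and independent of $Gu$,
\[
\|U(u)-U(v)\|_\HH^2\le\E\left[\frac{\|tGu+Gz\|_2^2}{\|Gu\|_2^2+6}\right]=\beta t^2+k\|z\|_2^2\,\E\left[\frac1{Z+6}\right]\le\frac{k}{k+4}\big(t^2+\|z\|_2^2\big),
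\]
by~\eqref{eq:inverse} and the bound on $\beta$. Finally, $t^2+\|z\|_2^2=\|u-v\|_2^2$.
\end{proof}

\begin{remark}
The number $6$ in the definition of $\phi$ serves only to include small $k$. For $k\ge7$ it can be replaced by $0$ (with $\phi(0)=0$), which is the normalization used in~\cite{NR14}. The same computations then give the constants $k/(k+2)$, $1$ and $k/(k-2)$ in Lemma~\ref{lem:bounds}, the factor $4/(k-2)<1$ in~\eqref{eq:contraction}, and a scheme of quality $\frac{k+2}{k-2}K_G$.
\end{remark}

\end{document}
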